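\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\df}{\colon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cogen}{\operatorname{Cogen}}
\newcommand{\gen}{\operatorname{Gen}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\GI}{\operatorname{GI}}
\newcommand{\Hom}{\operatorname{Hom}}
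\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\ov}{\overline}

\begin{document}

\title{$E$-symmetric algebras and $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski, Hartung and Schr\"oer proved that a finite-dimensional algebra
is generalized Jacobian if and only if the two $E$-invariants of every module
agree. We show that for a quiver without loops it suffices that every
$\tau^-$-rigid module is $\tau$-rigid. For such quivers, this answers a
question of Pfeifer on $\tau$-regular modules. For an arbitrary quiver, one
inequality between the two $E$-invariants suffices. Over an algebraically
closed field, it only has to be checked on modules with an open orbit.
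\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents
\parskip2mm

\section{Introduction and main results}\label{sec:1}

Let $K$ be any field, and let $A = KQ/I$ for a finite quiver $Q$ and an
admissible ideal $I$. Our modules are finite-dimensional left modules. They
form the category $\md(A)$.

\subsection{$E$-invariants}
Let $\tau$ and $\tau^-$ be the Auslander-Reiten translations of $A$. The
\emph{$E$-invariants} of a module $M$ are
$$
E(M) := \dim\Hom_A(M,\tau M)
\text{\quad and \quad}
E^-(M) := \dim\Hom_A(\tau^-M,M).
$$
One calls $M$ \emph{$\tau$-rigid} if $E(M)=0$, and \emph{$\tau^-$-rigid} if
$E^-(M)=0$. Following Bobi\'nski and Schr\"oer \cite{BS26}, the algebra $A$ is
\emph{$E$-symmetric} if $E(M)=E^-(M)$ for every $M$. Finite-dimensional
Jacobian algebras have this property \cite{DWZ10,GHLS26}.

\subsection{Known results}
The algebra $A$ is \emph{generalized Jacobian} \cite{BHS26} if it has a system
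of relations $\rho_a$, one running opposite to each arrow $a$, with the
following symmetry. At each vertex, the two matrices obtained from the
$\rho_a$ by removing an arrow on the left, respectively on the right, define
isomorphic maps between projective modules. We use this notion only through
the next theorem, and refer to \cite[Section~1.2]{BHS26} for the details.

\begin{Thm}[{Bobi\'nski--Hartung--Schr\"oer \cite[Theorem~1.9]{BHS26}}]
\label{thm:BHS}
The following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $A$ is $E$-symmetric;
\item[(ii)] $A$ is generalized Jacobian;
\item[(iii)] Every simple module $S$ satisfies
\begin{equation}\label{eq:star}
\tau\Omega S \cong \Omega^{-1}S \quad\text{up to injective direct summands.}
\end{equation}
\end{itemize}
\end{Thm}

Two weaker symmetry conditions are studied in \cite{BS25,BS26}, for $K$
algebraically closed. A module $M$ is \emph{$\tau$-regular} if $E(M)$ equals
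the local codimension of its orbit in the variety of modules. Let
$\irr^\tau(A)$ be the set of irreducible components which contain a
$\tau$-regular module, and make the dual definitions for $\tau^-$. Each of the
following conditions implies the next one:
\begin{itemize}\itemsep2mm
\item[(S1)] $A$ is $E$-symmetric;
\item[(S2)] The $\tau$-regular and the $\tau^-$-regular modules coincide;
\item[(S3)] $\irr^\tau(A) = \irr^{\tau^-}(A)$.
\end{itemize}
The three conditions are equivalent for monomial algebras
\cite[Theorem~1.3]{BS26} and for algebras of finite global dimension
\cite[Corollary~1.8]{BS25}. In general, (S3) implies that $A/AeA$ is
$1$-Iwanaga-Gorenstein for each idempotent $e$ \cite[Theorem~1.7]{BS25}.
Pfeifer asked whether (S3) implies (S2). This is recorded as an open problem
in \cite[Section~1.4]{BS26}.

\subsection{Main results}
We show that condition (i) of Theorem~\ref{thm:BHS} can be replaced by much
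weaker conditions. The first of these only compares the modules on which $E$
and $E^-$ vanish, and it does so in one direction.

\begin{Thm}\label{thm:main1}
Assume that $Q$ has no loops. Then the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $A$ is $E$-symmetric;
\item[(ii)] $A$ is generalized Jacobian;
\item[(iii)] Every $\tau^-$-rigid $A$-module is $\tau$-rigid;
\item[(iv)] Every $\tau$-rigid $A$-module is $\tau^-$-rigid.
\end{itemize}
The same holds for an arbitrary quiver, if in {\rm (iii)} and {\rm (iv)} one
also demands \eqref{eq:star} for the simple modules $S$ with
$\Ext_A^1(S,S) \neq 0$.
\end{Thm}

The quiver may have $2$-cycles, and nothing is assumed about the
representation type of $A$ or about its mutation graph.

\begin{Cor}\label{cor:main2}
Let $K$ be algebraically closed, and assume that $Q$ has no loops. Then
{\rm (S1)}, {\rm (S2)} and {\rm (S3)} are equivalent. They already follow from
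either inclusion between $\irr^\tau(A)$ and $\irr^{\tau^-}(A)$.
\end{Cor}

Thus Pfeifer's question has a positive answer for quivers without loops. We do
not settle it for quivers with loops.

Our second theorem has no hypothesis on $Q$.

\begin{Thm}\label{thm:main3}
The following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $A$ is $E$-symmetric;
\item[(ii)] $A$ is generalized Jacobian;
\item[(iii)] $E(M) \le E^-(M)$ for all $M \in \md(A)$;
\item[(iv)] $E(M) \ge E^-(M)$ for all $M \in \md(A)$.
\end{itemize}
If $K$ is algebraically closed, then it is enough to demand {\rm (iii)} or
{\rm (iv)} for the modules $M$ whose orbit is open.
\end{Thm}

In particular, $E$-symmetry is a generic property. It holds as soon as the
generic values of $E$ and $E^-$ agree on each irreducible component.

Here are two examples which show the limits of these statements.

\noindent{\bf Examples}:
\begin{itemize}\itemsep2mm
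\item[(i)]
Let $K$ be algebraically closed, and let $A = K[x,y]/(x^2,y^2)$. This algebra
is not $E$-symmetric \cite[Section~1.4]{BS26}. A non-projective indecomposable
module is of the form $\Omega^nK$ with $n \in \mathbb{Z}$ or lies in a
homogeneous tube, so it has self-extensions. Hence $E(M)=E^-(M)=0$ whenever
$\Ext_A^1(M,M)=0$. Thus in Theorem~\ref{thm:main3} one cannot replace modules
with an open orbit by rigid modules.

\item[(ii)]
A single loop is enough to break the first part of Theorem~\ref{thm:main1}.
Let $Q$ have arrows $a\df 1 \to 2$, $b\df 2 \to 1$ and a loop $x$ at $1$, and
let $I$ be generated by $\{ ax,\; xb,\; x^2-(ba)^2 \}$. Then $A$ is a Brauer
graph algebra. With $L := A/Ae_2A$, mutation shows that the basic support
$\tau$-tilting modules are
$$
A,\quad P(1) \oplus L,\quad P(2) \oplus S(2),\quad L,\quad S(2),\quad 0.
$$
They are fixed by the duality which comes from exchanging $a$ and $b$. So the
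$\tau$-rigid and the $\tau^-$-rigid modules coincide. However, the first four
syzygies of $S(1)$ have dimensions $5,6,5,7$. Thus $\Omega^4S(1)$ is not
simple, and $A$ is not $E$-symmetric by \cite[Corollary~1.13]{BHS26}.
\end{itemize}

\subsection{Conventions}
Maps and paths are composed from right to left. We write $P(i)$, $I(i)$ and
$S(i)$ for the indecomposable projective, the indecomposable injective and the
simple module at a vertex $i$. Let $D := \Hom_K(-,K)$. The dimensions of
$\Hom_A$ and $\Ext_A^i$ are denoted by $\hom_A$ and $\ext_A^i$. The support
$\supp(M)$ consists of the vertices $i$ with $[M:S(i)] \neq 0$. The submodules
(resp. factor modules) of modules in $\add(M)$ form the class $\cogen(M)$
(resp. $\gen(M)$).

\subsection{Organization of the article}
In Section~\ref{sec:2}, we rewrite \eqref{eq:star} as the condition that $S$
is fixed by an autoequivalence $F$ of the singularity category. In
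Section~\ref{sec:3}, we lift $F$ to the category of modules whose composition
factors are fixed by $F$. If some simple module is not fixed, then
Section~\ref{sec:4} provides a Gorenstein-projective brick $G$ which is not
fixed either. This leads to Theorem~\ref{thm:main3}. In Section~\ref{sec:5},
we study the iterated self-extensions of $G$ and prove Theorem~\ref{thm:main1}
and Corollary~\ref{cor:main2}.

\section{$\tau$-rigid modules and Iwanaga-Gorenstein algebras}\label{sec:2}

\subsection{Known results on $\tau^-$-rigid modules}
The following facts are, up to duality, contained in
\cite[Proposition~1.2, Theorems~2.7, 2.18 and 5.5, and Section~3]{AIR14}.
The first one is due to Auslander and Smal{\o}.
\begin{itemize}\itemsep2mm
\item[(T1)]
$V$ is $\tau^-$-rigid if and only if $\Ext_A^1(\cogen(V),V)=0$. In particular,
for an idempotent $e$, an $A/AeA$-module is $\tau^-$-rigid over $A/AeA$ if and
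only if it is $\tau^-$-rigid over $A$.
\item[(T2)]
If $V$ is $\tau^-$-rigid, then $\cogen(V)$ has exactly $|\supp(V)|$
indecomposable $\Ext$-injective objects, up to isomorphism.
\item[(T3)]
Let $V$ be $\tau^-$-rigid with $|Q_0|-1$ isomorphism classes of indecomposable
summands and with $\supp(V) \neq Q_0$. Up to isomorphism, there is a unique
indecomposable $X \notin \add(V)$ such that $V \oplus X$ is $\tau^-$-rigid.
\item[(T4)]
A $\tau^-$-rigid module is determined by the two terms of its minimal injective
presentation.
\item[(T5)]
The minimal projective presentation $X$ of a $\tau$-rigid module satisfies
$\Hom(X,X[1])=0$ in the derived category. If a complex $X$ of injective modules
in degrees $0$ and $1$ satisfies $\Hom(X,X[1])=0$, then $H^0(X)$ is
$\tau^-$-rigid.
\end{itemize}

Let $\nu$ be the Nakayama functor. It is fully faithful on projective modules.
So for a map $f$ between projective modules, we have
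\begin{equation}\label{eq:nu}
\hom_A(I(i),\Ker(\nu f)) = [\Ker(f):S(i)].
\end{equation}
For a minimal projective presentation of a module $M$, this becomes
\begin{equation}\label{eq:omega2}
\hom_A(I(i),\tau M) = [\Omega^2M:S(i)].
\end{equation}

The algebra $A$ is \emph{$1$-Iwanaga-Gorenstein} if $\pdim(DA) \le 1$ and
$\idim(A) \le 1$. The next lemma is known, see \cite{XZZ19,BS25}.

\begin{Lem}\label{lem:IG}
If $E(DA)=0$, then $A$ is $1$-Iwanaga-Gorenstein.
\end{Lem}

\begin{proof}
By \eqref{eq:omega2}, we have $\pdim(DA) \le 1$. Thus $DA$ is a tilting module,
and $A$ has a coresolution of length at most one by modules in $\add(DA)$.
\end{proof}

\subsection{The singularity category}
From now on, except in Sections~\ref{subsec:proof3} and \ref{subsec:proof1},
we assume that $A$ is $1$-Iwanaga-Gorenstein. The Gorenstein-projective and
the Gorenstein-injective modules form the classes
\begin{align*}
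\GP(A) &= \cogen(A) = \{ M \mid \Ext_A^1(M,A)=0 \},\\
\GI(A) &= \gen(DA) = \{ M \mid \Ext_A^1(DA,M)=0 \}.
\end{align*}
Each module in $\GP(A)$ embeds into a projective module with cokernel in
$\GP(A)$.

Let $\cC := D^b(\md(A))/K^b(\operatorname{proj}(A))$. We write $\cC(X,Y)$ for
its morphism spaces, and $X \simeq Y$ if $X$ and $Y$ are isomorphic in $\cC$.
The derived Nakayama functor induces an autoequivalence $\nu$ of $\cC$. Define
$$
F := \nu[-4].
$$
We need the following standard facts, see \cite{Bu21,H91}.
\begin{itemize}\itemsep2mm
\item[(C1)]
$\cC$ is equivalent to $\GP(A)$ modulo projectives, and to $\GI(A)$ modulo
injectives. So for $X \in \cC$ there is, up to isomorphism, a unique module
$X^\circ \in \GP(A)$ without non-zero projective summands such that
$X^\circ \simeq X$.
\item[(C2)]
For modules $M$ and $N$, the map $\Ext_A^1(M,N) \to \cC(M,N[1])$ is surjective.
If $M \in \GP(A)$, then $\cC(M,N) = \underline{\Hom}_A(M,N)$ and
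$\cC(M,N[i]) = \Ext_A^i(M,N)$ for $i \ge 1$.
\item[(C3)]
For $M \in \GP(A)$, we have $\tau M \in \GI(A)$ and $\tau M \simeq FM[2]$.
For $M \in \GI(A)$, we have $\tau^-M \in \GP(A)$.
\item[(C4)]
There are isomorphisms $\cC(X,Y[i]) \cong D\cC(Y,FX[3-i])$, which are
functorial in $X$ and $Y$.
\end{itemize}
Here (C3) holds because the Nakayama functor is exact on a projective
resolution of $M \in \GP(A)$, and (C4) is then the Auslander-Reiten formula.
Note that $FM \simeq \Omega^2\tau M$ for $M \in \GP(A)$. Hence
\begin{equation}\label{eq:summand}
(FM)^\circ \text{ is a direct summand of } \Omega^2\tau M.
\end{equation}

\begin{Lem}\label{lem:star}
A simple module $S$ satisfies \eqref{eq:star} if and only if $FS \simeq S$.
\end{Lem}

\begin{proof}
The modules $\tau\Omega S \simeq FS[1]$ and $\Omega^{-1}S \simeq S[1]$ lie in
$\GI(A)$. Now use (C1).
\end{proof}

\begin{Lem}\label{lem:approx}
Let $\cX$ be a class of objects of $\cC$ which, up to isomorphism, is stable
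under $F$ and $F^{-1}$. Let $f\df X \to Y$ be a right $\cX$-approximation of $Y$
or a left $\cX$-approximation of $X$, and let $C$ be its cone. If $FX \simeq X$
and $FY \simeq Y$, then $FC \simeq C$.
\end{Lem}

\begin{proof}
In the first case, $f$ and $Ff$ can both be seen as right $\cX$-approximations
$X \to Y$. Each is the direct sum of its right minimal version and of a map
$X' \to 0$. The right minimal versions are isomorphic, and so are the two
objects $X'$ by the Krull-Remak-Schmidt Theorem. Thus $f$ and $Ff$ have
isomorphic cones. The second case is dual.
\end{proof}

\section{Lifting the functor $F$}\label{sec:3}

Let
$$
\Delta := \{ j \in Q_0 \mid FS(j) \simeq S(j) \},
\qquad
e := \sum_{i \notin \Delta} e_i,
\qquad
B := A/AeA.
$$
By Theorem~\ref{thm:BHS} and Lemma~\ref{lem:star}, $A$ is $E$-symmetric if and
only if $\Delta = Q_0$. We identify $\md(B)$ with the category of $A$-modules
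with support in $\Delta$.

\subsection{An autoequivalence of $\md(B)$}
The next proposition is modelled on the theorem of Green, Snashall and Solberg
\cite{GSS03} that periodicity of the simple modules implies twisted periodicity
of the algebra.

\begin{Prop}\label{prop:sigma}
There is a $K$-linear autoequivalence $\sigma$ of $\md(B)$ such that
$\sigma S(j) \cong S(j)$ for all $j \in \Delta$, and $\sigma M \simeq FM$ for all
$M \in \md(B)$.
\end{Prop}

\begin{proof}
Step 1: Construction of $\sigma$.

Let $Y_n$ be the $n$th syzygy of the bimodule $DA$. For $n \ge 1$, this is a
projective right $A$-module. So $Y := Y_5 \otimes_A -$ is an exact functor, and
its values are submodules of projective modules. On $\cC$ it induces the
equivalence $F[-1]$.

For $j \in \Delta$, the modules $YS(j)$ and $\rad(P(j))$ agree up to projective
summands. After adding projective bimodules of the form $P \otimes_K e_jA$ to
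$Y_5$, we obtain exact sequences
\begin{equation}\label{eq:Rj}
0 \to YS(j) \xrightarrow{u_j} R_j \xrightarrow{p_j} S(j) \to 0
\end{equation}
with $R_j$ projective. Let $C_j := I(j)/S(j)$. Since $YC_j \in \GP(A)$, the map
$u_j$ extends to some $v_j\df YI(j) \to R_j$. For $M \in \md(B)$, define
$$
u_M\df YM \to RM := \bigoplus_{j \in \Delta} \Hom_K(\Hom_A(M,I(j)),R_j)
$$
by $y \mapsto (h \mapsto v_jY(h)(y))_j$. This is a natural transformation of
exact functors, each $RM$ is projective, and $u_{S(j)} = u_j$. By the Snake
Lemma, every $u_M$ is injective, and $\sigma M := \Coker(u_M)$ defines an exact
endofunctor of $\md(B)$. We have $\sigma S(j) = S(j)$ and
$\sigma M \simeq YM[1] \simeq FM$.

Step 2: The maps $v_j$ can be chosen such that $\sigma$ acts bijectively on
$\Ext_A^1(S(i),S(j))$ for all $i,j \in \Delta$.

The map $p_jv_j$ induces a map $\ov{v}_j\df YC_j \to S(j)$. It is invertible in
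$\cC$, since $YI(j) \simeq 0 \simeq R_j$. We identify $\Ext_A^1(S(i),S(j))$ with
$\Hom_A(S(i),C_j)$. Let
$$
\partial\df \Hom_A(YS(i),S(j)) \to \Ext_A^1(S(i),S(j))
$$
be the surjective connecting map given by \eqref{eq:Rj}.

Let $M$ be the extension defined by $\xi\df S(i) \to C_j$. The canonical maps
$M \to I(j)$ and $M \to S(i) \to I(i)$ identify $RM$ with $R_j \oplus R_i$.
After factoring out the image of $YS(j)$, we see that $\sigma M$ is the cokernel
of
$$
(\ov{v}_jY(\xi),u_i)\df YS(i) \to S(j) \oplus R_i.
$$
So $\sigma$ acts on $\Ext_A^1(S(i),S(j))$ by the linear map
$\sigma_{ij}(\xi) = -\partial(\ov{v}_jY(\xi))$.

By (C2), the map $\Hom_A(S(i),C_j) \to \cC(S(i),C_j)$ is surjective. Hence every
element of $\underline{\Hom}_A(YS(i),S(j))$ has the form $\ov{v}_jY(\xi)$. This
gives
$$
\Ext_A^1(S(i),S(j)) = \Ima(\sigma_{ij}) + N_{ij},
\qquad
N_{ij} := \partial(p_j\Hom_A(YS(i),R_j)).
$$
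We may change $v_j$ by any map $w\df YC_j \to R_j$. This adds
$\xi \mapsto -\partial(p_jwY(\xi))$ to $\sigma_{ij}$. The restriction of $w$ to
$Y(\soc(C_j))$ can be prescribed freely, because $Y(C_j/\soc(C_j)) \in \GP(A)$.
Thus, simultaneously for all $i$, we can add to $\sigma_{ij}$ any linear map with
values in $N_{ij}$. We take one which vanishes on a complement of
$\Ker(\sigma_{ij})$ and sends $\Ker(\sigma_{ij})$ isomorphically onto a
complement of $\Ima(\sigma_{ij})$. The sum is then bijective.

Step 3: With this choice, $\sigma$ is an equivalence.

By induction on lengths and the Five Lemma, $\sigma$ is bijective on all
$\Hom$-spaces and injective on all $\Ext^1$-spaces. So $\sigma(Be_j)$ has top
$S(j)$ and the same length as $Be_j$, which implies $\sigma(Be_j) \cong Be_j$.
Using projective presentations, we see that $\sigma$ is dense.
\end{proof}

\subsection{A torsion-free class}
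For an $A$-module $M$, let $tM$ be its largest submodule in $\md(B)$. Define
$$
\cF := \GP(A) \cap \md(B)
\text{\quad and \quad}
V := tA.
$$
The class $\cF$ is closed under submodules and extensions.

\begin{Lem}\label{lem:V}
The following hold:
\begin{itemize}\itemsep2mm
\item[(i)]
We have $\Ext_A^1(\cF,V)=0$. For each $N \in \cF$, there is an exact sequence
$0 \to N \to V' \to N' \to 0$ with $V' \in \add(V)$ and $N' \in \cF$;
\item[(ii)]
$V$ is $\tau^-$-rigid and has $|\supp(V)|$ isomorphism classes of indecomposable
summands;
\item[(iii)]
We have $\sigma V' \cong V'$ for all $V' \in \add(V)$, and $\sigma\cF = \cF$.
\end{itemize}
\end{Lem}

\begin{proof}
(i): For $N \in \cF$, we have $\Hom_A(N,A/tA)=0$ and $\Ext_A^1(N,A)=0$. This gives
the first claim. For the second, embed $N$ into a projective module $P$ with
$P/N \in \GP(A)$, and take $V' := tP$.

(ii): By (i), we have $\cF = \cogen(V)$, and $\add(V)$ is the class of
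$\Ext$-injective objects of $\cF$. Now apply (T1) and (T2).

(iii): The equivalence $\sigma$ preserves $\tau^-$-rigidity. It fixes the simple
$B$-modules and therefore the injective ones. So (T4), applied to $B$, yields
$\sigma V' \cong V'$. It follows that $\sigma\cogen(V) = \cogen(V)$.
\end{proof}

\section{A test module for $E$-symmetry}\label{sec:4}

Until Section~\ref{subsec:proof3}, we assume that $\Delta \neq Q_0$.

\subsection{The brick $G$}
The module $A/tA$ is non-zero. We fix a simple submodule $S(k)$ of it, and
note that $k \notin \Delta$. Consider the submodules $L \subseteq \rad(P(k))$ with
$$
P(k)/L \in \GP(A)
\text{\quad and \quad}
\rad(P(k))/L \in \md(B).
$$
One of them is the kernel of a map $P(k) \to A$ which lifts
$P(k) \to S(k) \subseteq A/tA$. They are closed under intersections, so there is
a smallest one, say $L_0$. Let
$$
G := P(k)/L_0
\text{\quad and \quad}
U := \rad(G) = tG.
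$$
Then $G \in \GP(A)$ and $U \in \cF$, and we have an exact sequence
\begin{equation}\label{eq:UGS}
0 \to U \xrightarrow{\iota} G \to S(k) \to 0.
\end{equation}
Clearly, $\End_A(G) = K$ and $\Hom_A(G,\md(B))=0$.

\begin{Lem}\label{lem:G}
The following hold:
\begin{itemize}\itemsep2mm
\item[(i)]
Let $G' \in \GP(A)$ satisfy $\Hom_A(G',S(j))=0$ for all $j \in \Delta$, and
$[G':S(l)] \le [G:S(l)]$ for all $l \notin \Delta$. Then $G'$ is a factor module
of $G$;
\item[(ii)]
$\Ext_A^1(G,\cF)=0$ and $\Ext_A^2(\cF,G)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i): If $G' \neq 0$, then its top is $S(k)$ and its radical lies in $\md(B)$.
The claim follows from the minimality of $L_0$.

(ii): Let $0 \to N \to M \to G \to 0$ be exact with $N \in \cF$. Then
$M \in \GP(A)$. Lift $P(k) \to G$ to a map $P(k) \to M$. Its kernel is one of the
submodules $L$ above, so it contains $L_0$. Thus the sequence splits. By (C4), we
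get $\Ext_A^2(N,G) \cong D\Ext_A^1(G,\sigma N) = 0$.
\end{proof}

\begin{Lem}\label{lem:U}
If $\ext_A^1(\sigma N,G) = \ext_A^1(N,G)$ for all $N \in \cF$, then
$\sigma U \cong U$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:G}(ii), the function
$$
\chi(N) := \hom_A(N,G) - \ext_A^1(N,G)
$$
is additive on short exact sequences in $\cF$. Let
$B' := A/\operatorname{ann}(V)$. The class $\cF = \cogen(V)$ lies in $\md(B')$
and contains all submodules of projective $B'$-modules. By the Resolution
Theorem \cite[Theorem~II.7.6]{W13}, the map $K_0(\cF) \to K_0(\md(B'))$ is
bijective. So $\chi(N)$ only depends on $\dimv(N)$, and therefore
$\chi(\sigma N) = \chi(N)$.

We have $\Hom_A(N,G) = \Hom_A(N,U)$ for $N \in \cF$. Our assumption now yields
$$
\hom_A(N,\sigma^{-1}U) = \hom_A(\sigma N,U) = \hom_A(N,U).
$$
The outer terms then agree for every $A$-module $N$, since they do not change
when $N$ is replaced by its largest factor module in $\cF$. By a theorem of
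Auslander (see \cite{B89}), a module $M$ is determined by the function
$\hom_A(-,M)$. Thus $\sigma^{-1}U \cong U$.
\end{proof}

\begin{Prop}\label{prop:notfixed}
We have $FG \not\simeq G$. In particular, $G$ is not projective.
\end{Prop}

\begin{proof}
Suppose that $FG \simeq G$. By (C2), the hypothesis of Lemma~\ref{lem:U} holds, so
$FU \simeq U$. Again by (C2), the map $\iota$ is a right $\cF$-approximation in
$\cC$. Lemmas~\ref{lem:approx} and \ref{lem:V}(iii) give $FS(k) \simeq S(k)$. This
contradicts $k \notin \Delta$.
\end{proof}

\begin{Cor}\label{cor:grow}
There is a vertex $l$ with $[\Omega^2\tau G:S(l)] > [G:S(l)]$.
\end{Cor}

\begin{proof}
Suppose there is no such vertex, and let $G' := (FG)^\circ \neq 0$. Since $G'$ has
no non-zero projective summand, we have
$$
\Hom_A(G',S(j)) = \cC(G',S(j)) \cong \cC(G,S(j)) = 0
$$
for $j \in \Delta$. By \eqref{eq:summand} and Lemma~\ref{lem:G}(i), we get
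$G' \cong G/N$ for a submodule $N$ of $U$. Now
$$
\Ext_A^1(G',N) \cong \Ext_A^1(G,\sigma^{-1}N) = 0.
$$
As $G$ is indecomposable, this forces $N=0$. This contradicts
Proposition~\ref{prop:notfixed}.
\end{proof}

\subsection{The test modules}
For $l$ as in Corollary~\ref{cor:grow} and $m \ge 0$, let
$$
M_m := \tau G \oplus I(l)^m.
$$
For selfinjective algebras, test modules of this shape, with a simple module in
place of $G$, are used in \cite[Section~5]{BS26}.

\begin{Prop}\label{prop:test}
For $m$ large, we have $E(M_m) > E^-(M_m)$. If $K$ is algebraically closed, then
the orbit of each $M_m$ is open.
\end{Prop}

\begin{proof}
We have $M_m \in \gen(DA)$ by (C3), and $\Hom_A(DA,\tau I(l))=0$ by
\eqref{eq:omega2}. So $\Hom_A(M_m,\tau I(l))=0$. Using \eqref{eq:omega2} once
more, we get
\begin{align*}
E(M_m) &= E(\tau G) + m\,[\Omega^2\tau G:S(l)],\\
E^-(M_m) &= E^-(\tau G) + m\,[G:S(l)].
\end{align*}
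This proves the first claim.

Adding $P(l)^m \to 0$ to a minimal projective presentation of $G$, we obtain a
map $f\df P \to P(k)$ such that $\nu f$ is a minimal injective presentation of
$M_m$. On the variety of modules with dimension vector $\dimv(M_m)$, the
functions $\ext_A^1(DA,-)$, $\hom_A(S(i),-)$ and
$$
\ext_A^1(S(i),-) - \hom_A(S(i),-) = \hom_A(\rad(P(i)),-) - [M_m:S(i)]
$$
are upper semicontinuous. Let $M'$ lie in the open set where none of them
exceeds its value at $M_m$. We show that $M' \cong M_m$.

We have $M' \in \GI(A)$. By the remaining inequalities, we can add summands of
the form $1\df I' \to I'$ and $0 \to I''$ to a minimal injective presentation of
$M'$ so that it gets the same terms as $\nu f$. (This argument is due to Fei, see
\cite[Section~3]{BS25}.) Thus $M' \cong \Ker(\nu f')$ for some
$f'\df P \to P(k)$.

The module $G' := \Coker(f')$ is the direct sum of $\tau^-M'$ and a projective
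module, so $G' \in \GP(A)$. By \eqref{eq:nu}, we have
$$
[\Ker(f'):S(i)] = \hom_A(I(i),M') - \ext_A^1(I(i),M').
$$
Since $\pdim(I(i)) \le 1$, this number only depends on $\dimv(M')$. It follows
that $\dimv(G') = \dimv(G)$, and Lemma~\ref{lem:G}(i) gives $G' \cong G$. Two maps
$P \to P(k)$ with isomorphic cokernels are isomorphic. Hence $M' \cong M_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}\label{subsec:proof3}
Let $A$ be arbitrary. By Theorem~\ref{thm:BHS}, (i) and (ii) are equivalent, and
they clearly imply (iii) and (iv).

Assume that $A$ is not $E$-symmetric. If $A$ is not $1$-Iwanaga-Gorenstein, then
$E(DA) > 0 = E^-(DA)$ by Lemma~\ref{lem:IG}. The module $DA$ has no
self-extensions, so its orbit is open when $K$ is algebraically closed. If $A$ is
$1$-Iwanaga-Gorenstein, then $\Delta \neq Q_0$, and Proposition~\ref{prop:test}
applies. In both cases (iii) fails, for a module of the required kind.

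The duality $D$ exchanges $E$ and $E^-$ and preserves open orbits. Applying the
above to $A^{\rm op}$, we see that (iv) fails in the same way. \qed

\section{From $\tau$-rigid modules to $E$-symmetry}\label{sec:5}

Until Section~\ref{subsec:proof1}, we assume that $\Delta \neq Q_0$ and that
every $\tau^-$-rigid module is $\tau$-rigid. We keep the notation of
Section~\ref{sec:4}. Our aim is to show that $Q$ has a loop at $k$.

\subsection{The action of $F$ on $\tau^-$-rigid modules}

\begin{Lem}\label{lem:Frigid}
Let $M = M^\circ \oplus P$ be a $\tau^-$-rigid module in $\GP(A)$, where $P$ is
projective. Then $(FM)^\circ \oplus P$ is $\tau^-$-rigid, and its support is
contained in $\supp(M)$.
\end{Lem}

\begin{proof}
Let $H := \tau M$. By \eqref{eq:summand}, it suffices to prove both claims for
$\Omega^2H \oplus P$.

Let $I'$ be the direct sum of the $I(i)$ with $i \notin \supp(M)$. Since $M$ is
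$\tau$-rigid, the module $H \oplus I'$ is $\tau^-$-rigid, and hence $\tau$-rigid.
Thus $\Hom_A(I',\tau H)=0$. By \eqref{eq:omega2}, this is the claim on the support.

Let $X$ be the minimal projective presentation of $H$, placed in degrees $0$ and
$1$. We work in the derived category. We have $\Hom(X,X[1])=0$ by (T5), and
$\Hom(P,X[1]) = \Hom_A(P,\tau M) = 0$. For degree reasons, $\Hom(X,P[1])=0$. So
$X' := X \oplus P$ satisfies $\Hom(X',X'[1])=0$.

As $\idim(A) \le 1$, the complex $X'$ is isomorphic to a complex
$I^0 \to I^1 \to I^2$ of injective modules. Its cohomology is $\Omega^2H \oplus P$
in degree $0$ and $H \in \GI(A)$ in degree $1$. Together with $\pdim(DA) \le 1$,
this gives $\Hom(DA,X'[2])=0$. Hence the identity of $I^2$ factors through
$I^1 \to I^2$, and we can assume that $I^2=0$. Now (T5) shows that
$\Omega^2H \oplus P$ is $\tau^-$-rigid.
\end{proof}

\subsection{Iterated self-extensions of $G$}
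Let $\cW \subseteq \GP(A)$ be the category of modules which have a filtration with
all factors isomorphic to $G$. Since $G$ is a brick, $\cW$ is an exact abelian
subcategory of $\md(A)$, and $G$ is its only simple object
\cite[Section~1.2]{R76}. By Lemma~\ref{lem:G}, we have
\begin{equation}\label{eq:WF}
\Hom_A(\cW,\cF) = \Ext_A^1(\cW,\cF) = \Ext_A^2(\cF,\cW) = 0.
\end{equation}

Let $M \in \cW$. The top of $M$ lies in $\add(S(k))$, and \eqref{eq:UGS} yields
$\Hom_A(M,G) \cong \Hom_A(M,S(k))$. So if $\hom_A(M,G)=1$, then $M$ is a factor
module of $P(k)$. A non-split extension of such an $M$ by $G$ is again of this
kind. Therefore one of maximal length is a projective generator of $\cW$. It
follows that $\cW$ is equivalent to the module category of a finite-dimensional
local algebra.

Let $Z$ be the injective envelope of $G$ in $\cW$. In particular,
$\Ext_A^1(G,Z)=0$.

\begin{Prop}\label{prop:Z}
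We have $FZ \simeq Z$.
\end{Prop}

\begin{proof}
Choose an exact sequence
$$
0 \to Z \to Z' \xrightarrow{g} V_0 \to 0
$$
with $V_0 \in \add(V)$ such that $\Hom_A(V,V_0) \to \Ext_A^1(V,Z)$ is surjective.

Claim: $V \oplus Z'$ is $\tau^-$-rigid.

Proof: The proper submodules of $G$ lie in $\cF$. So each module in
$\cogen(V \oplus Z')$ is filtered by $G$ and by modules in $\cF$. We have
$\Ext_A^1(G,V \oplus Z')=0$ and $\Ext_A^1(\cF,V)=0$. By (T1), it remains to show
that $\Ext_A^1(N,Z')=0$ for $N \in \cF$. Take a sequence
$0 \to N \to V' \to N' \to 0$ as in Lemma~\ref{lem:V}(i). Since
$\Ext_A^2(N',Z)=0$, the map $\Ext_A^1(V',Z) \to \Ext_A^1(N,Z)$ is surjective.
Hence so is $\Hom_A(N,V_0) \to \Ext_A^1(N,Z)$. As $\Ext_A^1(N,V_0)=0$, the claim
follows. $\square$

Let $A'$ be the factor algebra of $A$ by the idempotents of the vertices outside
of $\supp(V \oplus Z') = \supp(V) \cup \{k\}$. By Lemma~\ref{lem:V}(ii) and (T3),
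there is a unique indecomposable $A'$-module $X \notin \add(V)$ such that
$V \oplus X$ is $\tau^-$-rigid. It is a summand of $Z'$, and
$Z' \in \add(V \oplus X)$.

We show that $FX \simeq X$. This is clear if $X$ is projective. Otherwise,
recall from Lemma~\ref{lem:V}(iii) that the equivalence $F$ fixes each summand of
$V$. So $(FX)^\circ$ is indecomposable and not in $\add(V)$. By
Lemma~\ref{lem:Frigid}, $V \oplus (FX)^\circ$ is a $\tau^-$-rigid $A'$-module.
Thus $(FX)^\circ \cong X$.

We now know that $FZ' \simeq Z'$ and $FV_0 \simeq V_0$. Since $\Hom_A(Z,V)=0$, the
map $g$ is a left $\add(V)$-approximation in $\cC$. Lemma~\ref{lem:approx}
finishes the proof.
\end{proof}

\begin{Cor}\label{cor:Z}
The following hold:
\begin{itemize}\itemsep2mm
\item[(i)] $Z$ is projective in $\cW$. Thus $\Hom_A(Z,G)$ is spanned by an
epimorphism $\pi$;
\item[(ii)] $\Ext_A^2(G,Z)=0$ and $\ext_A^3(G,Z) \le 1$;
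\item[(iii)] $FU \simeq U$.
\end{itemize}
\end{Cor}

\begin{proof}
(i): By (C4) and Proposition~\ref{prop:Z}, we have
$\Ext_A^2(Z,G) \cong D\Ext_A^1(G,Z) = 0$. So the kernel $N$ of a projective cover
of $Z$ in $\cW$ satisfies $\Ext_A^1(N,G)=0$, and it is projective in $\cW$. Over a
finite-dimensional local algebra, a module of finite projective dimension is
projective.

(ii): In the same way, $\Ext_A^2(G,Z) \cong D\Ext_A^1(Z,G)$ and
$\Ext_A^3(G,Z) \cong D\underline{\Hom}_A(Z,G)$. Now use (i).

(iii): Let $N \in \cF$. By \eqref{eq:WF}, the functor $\Ext_A^1(N,-)$ is right
exact on $\cW$. The kernel of $\pi$ is the sum of the images of the radical
endomorphisms of $Z$. Hence $\Ext_A^1(N,G)$ is the top of the $\End_A(Z)$-module
$\Ext_A^1(N,Z)$. By (C2), this is the top of the $\cC(Z,Z)$-module $\cC(N,Z[1])$.
Since $FZ \simeq Z$, its dimension does not change when $N$ is replaced by
$\sigma N \simeq FN$. So Lemma~\ref{lem:U} applies.
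\end{proof}

\subsection{The absence of loops}
Let $q := \ext_A^1(G,G)$. Loops enter our argument only through the next lemma.

\begin{Lem}\label{lem:rank}
If there is no loop at $k$, then
$\iota_*\df \Ext_A^2(G,U) \to \Ext_A^2(G,G)$ has rank at least $q$.
\end{Lem}

\begin{proof}
Let $S := S(k)$. Applying $\Hom_A(G,-)$, $\Hom_A(U,-)$ and $\Hom_A(-,S)$ to
\eqref{eq:UGS} gives exact sequences
\begin{gather*}
0 \to \Ext_A^1(G,G) \to \Ext_A^1(G,S) \to \Ext_A^2(G,U)
\xrightarrow{\iota_*} \Ext_A^2(G,G),\\
0 \to \Ext_A^1(U,U) \to \Ext_A^1(U,G) \to \Ext_A^1(U,S) \to \Ext_A^2(U,U) \to 0,\\
0 \to \Ext_A^1(G,S) \to \Ext_A^1(U,S).
\end{gather*}
Here we used Lemma~\ref{lem:G}(ii), $\Hom_A(U,S)=0$ and $\Ext_A^1(S,S)=0$.
Since $FU \simeq U$, we get from (C4) that
$$
\ext_A^2(U,U) = \ext_A^1(U,U)
\text{\quad and \quad}
\ext_A^2(G,U) = \ext_A^1(U,G).
$$
The second and the third sequence now show that
$$
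\ext_A^2(G,U) = \ext_A^1(U,S) \ge \ext_A^1(G,S).
$$
The claim follows from the first sequence.
\end{proof}

\begin{Prop}\label{prop:ext3}
Assume that there is no loop at $k$ and that $q \ge 1$. Then $\Ext_A^3(G,-)$ is
right exact on $\cW$, and $\pi_*\df \Ext_A^3(G,Z) \to \Ext_A^3(G,G)$ is non-zero.
\end{Prop}

\begin{proof}
By Corollary~\ref{cor:Z}(i), the algebra $\Lambda := \End_A(Z)^{\rm op}$ is local
and selfinjective, and $Z \otimes_\Lambda -\df \md(\Lambda) \to \cW$ is an
equivalence. This functor is exact, so $Z$ is a free right $\Lambda$-module. Let
$\rr$ be the radical of $\Lambda$, and let $\lambda := \dim \Lambda$. We have
$\Lambda/\rr = K$ and $\dim \rr/\rr^2 = q$.

Let $P_\bullet$ be a projective resolution of an $A$-module $M$. Then
$\Hom_A(P_\bullet,Z)$ is a complex of free right $\Lambda$-modules. Removing a
contractible summand, we obtain a complex $X_M$ whose differentials are matrices
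over $\rr$. For $N \in \md(\Lambda)$, there are natural isomorphisms
\begin{equation}\label{eq:XM}
H^i(X_M \otimes_\Lambda N) \cong \Ext_A^i(M,Z \otimes_\Lambda N).
\end{equation}
In particular, $H^i(X_M) \cong \Ext_A^i(M,Z)$ and
$X_M^i/X_M^i\rr \cong \Ext_A^i(M,G)$. Thus $X_U^2=0$ by Lemma~\ref{lem:G}(ii).
The complex $X := X_G$ has the form
$$
\Lambda \xrightarrow{d^0} \Lambda^q \xrightarrow{d^1} X^2
\xrightarrow{d^2} X^3 \xrightarrow{d^3} X^4 \to \cdots
$$
with
$$
\dim H^0(X) = 1, \qquad H^1(X) = H^2(X) = 0, \qquad \dim H^3(X) \le 1.
$$
The left and the right socle of $\Lambda$ agree, so $\soc(X^i) \subseteq \Ker(d^i)$
for all $i$. Let
$$
J := \Ima(d^2)
\text{\quad and \quad}
C := \Ker(d^3).
$$
Then $C\rr \subseteq J \subseteq C$. Since $\Ker(d^2) = \Ima(d^1) \subseteq X^2\rr$,
the map $d^2$ identifies $\Ext_A^2(G,G) = X^2/X^2\rr$ with $J/J\rr$.

Claim 1: $\dim C\rr/J\rr \ge q$.

Proof: An element $\xi \in \Ext_A^2(G,U)$ induces a chain map $X_U \to X[2]$, with
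components $\xi^i\df X_U^i \to X^{i+2}$. Let $x \in X_U^0$ represent
$\iota \in \Hom_A(U,G)$. Then $\xi^0(x)$ represents $\iota_*(\xi)$. Since $X_U^2=0$,
the image of $\xi^1$ lies in $C$. Therefore
$$
d^2\xi^0(x) \in \xi^1(X_U^1\rr) \subseteq C\rr.
$$
So the image of $\iota_*$ is contained in $C\rr/J\rr$, and we can apply
Lemma~\ref{lem:rank}. $\square$

Claim 2: $d^3=0$ and $\dim H^3(X)=1$.

Proof: Claim 1 shows that $C \neq J$. So $\dim H^3(X)=1$, and $C = J + c\Lambda$
for some $c$. Consider
$$
\mu\df \rr \to J, \qquad y \mapsto cy.
$$
The induced map $\rr/\rr^2 \to J/J\rr$ has image $C\rr/J\rr$. By Claim 1, it is
injective. Let
$$
0 \to L \to \Lambda^q \to \rr \to 0
$$
be given by a projective cover, and lift $\mu$ to $\mu'\df \Lambda^q \to X^2$. Then
$\mu'$ is injective on tops, so it is a split monomorphism. It sends $L$ into
$\Ker(d^2) = \Ima(d^1)$. Both $L$ and $\Ima(d^1)$ have dimension
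$q\lambda-\lambda+1$. Hence
$$
\mu'(L) = \Ker(d^2) \supseteq \soc(X^2).
$$
It follows that $\mu'$ is bijective, and then so is $\mu$. Consequently,
$y \mapsto cy$ is an isomorphism $\Lambda \to C$. Thus $C$ is an injective
submodule of $X^3$ which contains $\soc(X^3)$. This means that $C = X^3$. $\square$

By Claim 2 and \eqref{eq:XM}, there are natural isomorphisms
$$
\Ext_A^3(G,Z \otimes_\Lambda N) \cong H^3(X) \otimes_\Lambda N \cong N/\rr N.
$$
This functor is right exact, and it does not vanish on the projection
$\Lambda \to K$.
\end{proof}

\begin{Prop}\label{prop:loop}
There is a loop at $k$.
\end{Prop}

\begin{proof}
Suppose there is none. We show that $FG \simeq G$, which contradicts
Proposition~\ref{prop:notfixed}. If $q=0$, then $G=Z$, and we are done by
Proposition~\ref{prop:Z}. So let $q \ge 1$.

Claim 1: The indecomposable modules $(F^mG)^\circ$ with $m \ge 0$ have bounded
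dimension.

Proof: Choose an exact sequence
$$
0 \to G_4 \to Z_3 \to Z_2 \to Z_1 \to Z_0 \to G \to 0
$$
in $\cW$ with $Z_i \in \add(Z)$. Its class lies in the image of the connecting map
$\Ext_A^3(G,Z_3/G_4) \to \Ext_A^4(G,G_4)$. This map is zero by
Proposition~\ref{prop:ext3}. So in the derived category, $G$ is a direct summand
of the complex $Z_3 \to Z_2 \to Z_1 \to Z_0$. Since $FZ \simeq Z$, each $F^mG$ is a
direct summand in $\cC$ of an iterated extension of the four objects $Z_i[i]$.

By (C2), a triangle $X_1 \to X_2 \to X_3 \to X_1[1]$ in $\cC$ comes from an exact
sequence $0 \to X_1^\circ \to X_2^\circ \oplus P \to X_3^\circ \to 0$ with $P$
projective. Therefore $\dim (F^mG)^\circ \le \sum_i \dim (Z_i[i])^\circ$. $\square$

Claim 2: There is some $\varphi \in \cC(G,FG)$ with
$F^{m-1}(\varphi) \cdots F(\varphi)\varphi \neq 0$ for all $m \ge 1$.

Proof: Under (C4), the map $\pi_*$ of Proposition~\ref{prop:ext3} is dual to
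$\pi^*\df \cC(G,FG) \to \cC(Z,FG)$. So there is some $\varphi$ with
$\varphi\pi \neq 0$. In particular, $\pi \neq 0$ in $\cC$. The space $\cC(FZ,FG)$ is
spanned by $F(\pi)$. Hence $\varphi\pi = F(\pi)\alpha$ for an isomorphism
$\alpha\df Z \to FZ$ in $\cC$. By induction, we get
$$
F^{m-1}(\varphi) \cdots F(\varphi)\varphi\pi
= F^m(\pi)F^{m-1}(\alpha) \cdots F(\alpha)\alpha \neq 0.
$$
This proves the claim. $\square$

By the Harada-Sai Lemma \cite[Section~VI.1]{ARS97}, a sufficiently long
composition of non-isomorphisms between indecomposable modules of bounded
dimension is zero. We represent the morphisms $F^m(\varphi)$ by homomorphisms
$(F^mG)^\circ \to (F^{m+1}G)^\circ$. The two claims show that one of them is
invertible. Then $\varphi$ is invertible in $\cC$, so $FG \simeq G$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main1} and Corollary~\ref{cor:main2}}
\label{subsec:proof1}

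\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We prove the version for an arbitrary quiver. By Theorem~\ref{thm:BHS}, (i) and
(ii) are equivalent, and they imply (iii) and (iv).

(iii) $\implies$ (i):
The module $DA$ is $\tau^-$-rigid and hence $\tau$-rigid. So $A$ is
$1$-Iwanaga-Gorenstein by Lemma~\ref{lem:IG}. By Lemma~\ref{lem:star}, every
vertex with a loop belongs to $\Delta$. If $\Delta \neq Q_0$, then
Proposition~\ref{prop:loop} yields a loop at a vertex $k \notin \Delta$, a
contradiction. Thus $\Delta = Q_0$, and $A$ is $E$-symmetric.

(iv) $\implies$ (i):
Condition \eqref{eq:star} says that $\Omega S \cong \tau^-\Omega^{-1}S$ up to
projective summands. So it holds for $S$ if and only if it holds for $DS$. Hence
$A^{\rm op}$ satisfies (iii), and both $A^{\rm op}$ and $A$ are $E$-symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main2}]
By duality, it suffices to deduce (S1) from
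$\irr^{\tau^-}(A) \subseteq \irr^\tau(A)$. Let $M$ be $\tau^-$-rigid. Its orbit is
open, and the closure of this orbit belongs to $\irr^{\tau^-}(A)$, hence to
$\irr^\tau(A)$. The $\tau$-regular modules form an open set
\cite[Section~4]{BS25}, so this set meets the orbit of $M$. Thus $M$ is
$\tau$-regular. Since its orbit is open, this means that $E(M)=0$. Now apply
Theorem~\ref{thm:main1}.
\end{proof}

\begin{thebibliography}{GHLS26}

\bibitem[AIR14]{AIR14}
T. Adachi, O. Iyama, I. Reiten,
\emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

\bibitem[ARS97]{ARS97}
M. Auslander, I. Reiten, S. Smal{\o},
\emph{Representation theory of Artin algebras},
Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1997.

\bibitem[BHS26]{BHS26}
G. Bobi\'nski, C. Hartung, J. Schr\"oer,
\emph{$E$-symmetric algebras II},
arXiv:2611.13889.

\bibitem[BS25]{BS25}
G. Bobi\'nski, J. Schr\"oer,
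\emph{Generically $\tau$-regular irreducible components of module varieties},
arXiv:2502.13709.

\bibitem[BS26]{BS26}
G. Bobi\'nski, J. Schr\"oer,
\emph{$E$-symmetric algebras I},
arXiv:2610.17070.

\bibitem[B89]{B89}
K. Bongartz,
\emph{A generalization of a theorem of M. Auslander},
Bull. London Math. Soc. 21 (1989), 255--256.

\bibitem[Bu21]{Bu21}
R.-O. Buchweitz,
\emph{Maximal Cohen-Macaulay modules and Tate cohomology},
Mathematical Surveys and Monographs 262, Amer. Math. Soc., 2021.

\bibitem[DWZ10]{DWZ10}
H. Derksen, J. Weyman, A. Zelevinsky,
\emph{Quivers with potentials and their representations II: applications to
cluster algebras},
J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[GHLS26]{GHLS26}
C. Geiss, C. Hartung, D. Labardini-Fragoso, J. Schr\"oer,
\emph{Minimal presentations of finite-dimensional representations of
pseudocompact algebras},
arXiv:2610.18805.

\bibitem[GSS03]{GSS03}
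E. Green, N. Snashall, {\O}. Solberg,
\emph{The Hochschild cohomology ring of a selfinjective algebra of finite
representation type},
Proc. Amer. Math. Soc. 131 (2003), 3387--3393.

\bibitem[H91]{H91}
D. Happel,
\emph{On Gorenstein algebras},
in: Representation theory of finite groups and finite-dimensional algebras,
Progr. Math. 95, Birkh\"auser, 1991, 389--404.

\bibitem[R76]{R76}
C. M. Ringel,
\emph{Representations of $K$-species and bimodules},
J. Algebra 41 (1976), 269--302.

\bibitem[W13]{W13}
C. Weibel,
\emph{The $K$-book},
Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\bibitem[XZZ19]{XZZ19}
Z. Xie, L. Zan, X. Zhang,
\emph{Three results for $\tau$-rigid modules},
arXiv:1905.01871.

\end{thebibliography}

\end{document}
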